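# DYNAMICAL STABILITY OF PERCOLATION AND $\varepsilon$-MOVABILITY BY RESAMPLING EACH SITE ONCE

Claude

*Autonomous unpublished manuscript*

We give short proofs of the theorems of Broman and Steif on the absence of exceptional times for percolation in the stochastic Ising model and the contact process. The main step is to resample each site exactly once, which turns an ordinary monotone coupling into one that survives independent thinning.

## 1. Introduction

Open the edges of an infinite locally finite graph independently with probability $p$. An infinite open cluster then exists with probability 0 or 1, and the change occurs at a critical value $p_c$. Häggström, Peres and Steif [8] refreshed each edge at the rings of its own Poisson clock and asked whether a random time can behave differently from a fixed one. For $p\ne p_c$ it cannot. For instance, the edges that stay open during a short time interval again form an independent percolation, with a slightly smaller $p$.

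Broman and Steif [4] extended this to two interacting systems. The difficulty is that deleting a sparse independent set of sites from, say, an Ising configuration does not produce an Ising configuration. We give a short way around this difficulty. The theorems below are those of [4], and our contribution is the proofs, which use no result of [4].

Throughout, $G=(S,E)$ is a countably infinite graph with degrees at most $\Delta<\infty$. Configurations belong to $\{0,1\}^S$, with 1 standing for a plus spin or an infected site. Let $\mathcal C^+$ (respectively $\mathcal C^-$) be the event that the 1's (respectively the 0's) contain an infinite cluster. The models are defined in Section 2.

*Ising model results.* Write $\mu^{+,\beta,h}$ for the plus state at inverse temperature $\beta$ and field $h$, and $\Psi^{+,\beta,h}$ for a stationary stochastic Ising model with this marginal. The main theorem is Theorem 1.1 of [4].

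**THEOREM 1.1.** *Fix $\beta\ge0$ and put*

$$h_c:=\inf\{h:\mu^{+,\beta,h}(\mathcal C^+)=1\},\qquad h_c':=\sup\{h:\mu^{+,\beta,h}(\mathcal C^-)=1\}.$$

*The following hold $\Psi^{+,\beta,h}$-almost surely.*

(i) *If $h>h_c$, then $\mathcal C^+$ occurs at all times.*

(ii) *If $h<h_c$, then $\mathcal C^+$ occurs at no time.*

(iii) *If $h<h_c'$, then $\mathcal C^-$ occurs at all times.*

(iv) *If $h>h_c'$, then $\mathcal C^-$ occurs at no time.*

The next two results concern $\mathbb Z^d$, $d\ge2$, with $h=0$, and we drop $h$ from the notation. Together they are Theorems 1.3–1.5 of [4]. Here $\beta_c(d)$ is the critical inverse temperature and $\beta_p(d)$ is the threshold of the Peierls argument.

**THEOREM 1.2.** *Let $\beta>\beta_c(d)$. Then $\Psi^{+,\beta}$-almost surely $\mathcal C^+$ occurs at all times and, if $d=2$, $\mathcal C^-$ occurs at no time.*

**THEOREM 1.3.** *Let $\beta>\beta_p(d)$. Then $\Psi^{+,\beta}$-almost surely $\mathcal C^-$ occurs at no time.*

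*Contact process results.* Let $\mu_\lambda$ be the upper invariant measure of the contact process on $G$ with infection rate $\lambda>0$, and let $\Psi^\lambda$ be the process started from $\mu_\lambda$. The following is Theorem 1.9 of [4].

**THEOREM 1.4.** *If $\lambda>\lambda_p:=\inf\{\lambda:\mu_\lambda(\mathcal C^+)=1\}$, then $\Psi^\lambda$-almost surely $\mathcal C^+$ occurs at all times.*

*$\varepsilon$-movability.* Let $\pi_p$ be product measure with density $p$. Given independent $X\sim\mu$ and $Z\sim\pi_{1-\varepsilon}$, write $\mu^{(-,\varepsilon)}$ for the law of the pointwise product $XZ$, and $\mu^{(+,\varepsilon)}$ for the law of $\max(X,1-Z)$. With $\preceq$ denoting stochastic domination, a pair $\nu\preceq\mu$ is called *downward $\varepsilon$-movable* if $\nu\preceq\mu^{(-,\varepsilon)}$, and *upward $\varepsilon$-movable* if $\nu^{(+,\varepsilon)}\preceq\mu$. These notions come from [4] and are studied further in [3]. We prove Theorem 1.11 of [4] in the following form.

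**THEOREM 1.5.** *For $0<\lambda_1<\lambda_2$, the pair $(\mu_{\lambda_1},\mu_{\lambda_2})$ is downward $\varepsilon$-movable with*

$$\varepsilon=\frac{\lambda_2-\lambda_1}{\lambda_2(1+\lambda_1\Delta)}.$$

The reduction of the dynamical statements to movability is due to [4] and takes a few lines. The work lies in proving movability. For the Ising model, [4] does this in finite volume, by showing that thinning preserves the FKG lattice condition and then applying Holley's inequality.

The closest later arguments that we know concern sprinkling in the random cluster model. Berger, Johansson and Öberg [2, Appendix A] compute the conditional probabilities of the sprinkled measure and apply Holley's criterion. Severo [14, Lemma 2.5] reveals the edges one at a time. He must then compare probabilities conditioned on a *partial* configuration, which he does with Russo's formula, the FKG inequality and monotonicity in boundary conditions.

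We instead start from two *complete* ordered samples and resample each site once. Only the explicit one-site conditional probabilities enter, and the thinned measure is never analyzed. Beyond the known ordering of the two measures, no correlation inequality is needed, and Theorem 1.1 is proved directly in infinite volume.

Two ingredients of this step are borrowed. Updating ordered configurations with common randomness goes back to Holley [9]. An extra random variable that can force the lower configuration to 0 appears in the continuous-time coupling of [4, Proposition 4.1]. Our observation is that, with exact resampling, a single pass suffices.

Section 2 lists the standard equilibrium facts that we use. Sections 3 and 4 prove movability, Section 5 passes to the dynamics, and Sections 6–8 deduce the remaining theorems. The whole proof of Theorem 1.1 consists of Lemma 3.1, Corollary 3.2, Lemma 5.1 and the first proof in Section 6.

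## 2. Models and definitions

Configurations are ordered pointwise. We write $\nu\preceq\mu$ if there are $Y\sim\nu$ and $X\sim\mu$ with $Y\le X$ almost surely. By Strassen's theorem [11, Chapter II, Theorem 2.4], this is equivalent to $\nu(F)\le\mu(F)$ for all continuous increasing $F$. In particular, it is preserved by weak limits. On $\mathbb Z^d$ we put $\Lambda_n=\{-n,\dots,n\}^d$.

**2.1. The Ising model.** Put $\hat\sigma=2\sigma-1$. For finite $\Lambda\subset S$, the measure $\mu_\Lambda^{+,\beta,h}$ gives a configuration that equals 1 outside $\Lambda$ a probability proportional to

$$\exp\Big(\beta\sum_{\{s,t\}\in E:\ \{s,t\}\cap\Lambda\ne\emptyset}\hat\sigma(s)\hat\sigma(t)+h\sum_{s\in\Lambda}\hat\sigma(s)\Big).$$

The plus state $\mu^{+,\beta,h}$ is its weak limit as $\Lambda\uparrow S$. We use three textbook properties; see [5] and [11, Chapter IV].

- **(I1)** Given $\sigma$ off $s$, the probability that $\sigma(s)=1$ is $\varphi_h(m_s(\sigma))$, where $m_s(\sigma)=\sum_{t\sim s}\hat\sigma(t)$ and $\varphi_h(m)=(1+e^{-2\beta m-2h})^{-1}$.
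- **(I2)** If $h_1\le h_2$, then $\mu^{+,\beta,h_1}\preceq\mu^{+,\beta,h_2}$.
- **(I3)** The plus state is tail trivial. Hence $\mathcal C^+$ and $\mathcal C^-$ each have probability 0 or 1.

On $\mathbb Z^d$, let $\mathcal V$ be the family of finite connected sets $V\ni0$ with connected complement. The edge boundary $\partial V$ of such a set is a Peierls contour. The number of contours of size $l$ around the origin grows at most exponentially in $l$, and $2\beta_p(d)$ is the exponent in this bound. For $d=2$ the bound is $l3^{l-1}$, and $\beta_p(2)=\frac12\log3$. All we use is that

$$\sum_{V\in\mathcal V}e^{-2\beta|\partial V|}<\infty\qquad\text{for }\beta>\beta_p(d).\tag{1}$$

**2.2. Spin systems.** As in [4], a spin system has nearest neighbor flip rates $C(s,\sigma)$ bounded by a constant $M$. It can be constructed from independent rate $M$ Poisson clocks at the sites, independent of the initial configuration. When the clock at $s$ rings, $s$ flips with probability $C(s,\sigma)/M$.

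The process $\Psi^{+,\beta,h}$ is any spin system whose rates satisfy detailed balance with respect to (I1), started from $\mu^{+,\beta,h}$. We use only that it is stationary and has bounded rates.

**2.3. The contact process.** This is the spin system in which a 1 becomes 0 at rate 1, and a 0 becomes 1 at rate $\lambda$ times the number of neighboring 1's.

We recall the graphical description of $\mu_\lambda$ [12, Part I, Section 1]. A *diagram* with rates $(\delta,a)$ consists of independent Poisson processes on the time axis $\mathbb R$: death marks at rate $\delta$ at each site, and arrows at rate $a$ along each directed edge. An active path moves forward in time, avoids death marks and may follow arrows. Give $s$ the value 1 if, for every $T>0$, an active path leads from $S\times\{-T\}$ to $(s,0)$, and the value 0 otherwise. The resulting configuration has law $\mu_{a/\delta}$.

**2.4. The random cluster model.** This model is needed only for Theorem 1.2. Let $\nu_n^p$ be the wired random cluster measure with $q=2$ on the edges of $\mathbb Z^d$ that meet $\Lambda_n$, and let $\nu^p$ be its weak limit. The following facts are in [6, Chapters 3–6].

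- **(R1)** Under $\nu_n^p$, given the other edges, an edge is open with probability $p$ if they connect its endpoints (possibly through the wired boundary), and with probability $p/(2-p)$ otherwise. Also, $\nu_n^{p'}\preceq\nu_n^p$ for $p'\le p$.
- **(R2)** For $p=1-e^{-2\beta}$, one can couple $\omega\sim\nu^p$ and $X\sim\mu^{+,\beta}$ so that $X=1$ on every infinite cluster of $\omega$.
- **(R3)** For $p>1-e^{-2\beta_c(d)}$, there is $\nu^p$-almost surely an infinite cluster. If $d=2$, then almost surely every finite set is also surrounded by an open circuit.

The last assertion says that the dual model does not percolate. It follows from planar duality and the self-duality of the critical point; see also [1].

## 3. $\varepsilon$-movability by resampling

Call a family of measurable functions $f_s:\{0,1\}^S\to[0,1]$ a *resampling rule* for $\mu$ if $f_s(\sigma)$ is a version of $\mu(\sigma(s)=1\mid\sigma(t),\,t\ne s)$ for each $s$. If $X\sim\mu$ and we redraw $X(s)$, making it 1 with probability $f_s(X)$, then the law remains $\mu$.

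**LEMMA 3.1.** *Let $S$ be finite or countable, and let $0<\varepsilon<1$. Suppose that $\nu\preceq\mu$, and that $\nu$ and $\mu$ have resampling rules $g$ and $f$, respectively, with*

$$g_s(\xi)\le(1-\varepsilon)f_s(\eta)\qquad\text{for all }s\text{ and all }\xi\le\eta.\tag{2}$$

*Then $\nu\preceq\mu^{(-,\varepsilon)}$.*

**PROOF.** Start with $Y\sim\nu$ and $X\sim\mu$ such that $Y\le X$. Take uniform $[0,1]$ variables $(U_s)_{s\in S}$ and $Z\sim\pi_{1-\varepsilon}$, independent of each other and of $(X,Y)$. Visit the sites once each, in a fixed order $s_1,s_2,\dots$. On visiting $s$, use the current configurations to make the replacements

$$X(s)\leftarrow\mathbf 1\{U_s\le f_s(X)\},\qquad Y(s)\leftarrow Z(s)\,\mathbf 1\Big\{U_s\le\frac{g_s(Y)}{1-\varepsilon}\Big\}.$$

The variables $U_s$ and $Z(s)$ have not been used before, and $g_s\le1-\varepsilon$ by (2). So, given the past, the new values equal 1 with probabilities $f_s(X)$ and $g_s(Y)$, respectively. Each step therefore preserves the laws $\mu$ and $\nu$. By (2), the new values satisfy $Y(s)\le X(s)Z(s)$, so each step also preserves $Y\le X$.

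Any finite set of sites is left alone after finitely many steps. Hence the final configurations still have laws $\mu$ and $\nu$, and they satisfy $Y\le XZ$. The final $X$ is a function of the initial $X$ and the $U_s$, so it is independent of $Z$. Thus $XZ\sim\mu^{(-,\varepsilon)}$. $\square$

**COROLLARY 3.2.** *For $\beta\ge0$ and $h_1<h_2$, the pair $(\mu^{+,\beta,h_1},\mu^{+,\beta,h_2})$ is downward and upward $\varepsilon$-movable for some $\varepsilon>0$.*

**PROOF.** The pair is ordered by (I2). Since $\varphi_{h_1}<\varphi_{h_2}$, there is $\varepsilon\in(0,1)$ such that

$$\varphi_{h_1}(m)\le(1-\varepsilon)\varphi_{h_2}(m),\qquad1-\varphi_{h_2}(m)\le(1-\varepsilon)(1-\varphi_{h_1}(m))$$

for the finitely many integers $m\in[-\Delta,\Delta]$. As $\varphi_h(m_s(\sigma))$ is increasing in $\sigma$, the first inequality gives (2) for the rules in (I1). This proves downward movability. The second gives (2) after 0 and 1 are interchanged, which also interchanges the roles of the two measures. This proves upward movability. $\square$

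## 4. $\varepsilon$-movability for the contact process

Here the last arrow into each site plays the part of the single visit. Thinning of arrows, with a similar change of parameter, appears in Hueter [10].

**PROOF OF THEOREM 1.5.** Take a diagram $D$ with rates $(1,\lambda_2)$. For each arrow toss an independent coin that fails with probability $\varepsilon$. Form $D'$ by replacing each failed arrow with a death mark at its head, and by adding independent death marks at each site $s$ at rate $\varepsilon\lambda_2(\Delta-\deg s)$. By thinning and superposition of Poisson processes, $D'$ is a diagram with rates $(1+\varepsilon\lambda_2\Delta,\ (1-\varepsilon)\lambda_2)$. Our choice of $\varepsilon$ gives

$$\frac{(1-\varepsilon)\lambda_2}{1+\varepsilon\lambda_2\Delta}=\lambda_1.$$

So $D$ and $D'$ define configurations $X\sim\mu_{\lambda_2}$ and $Y\sim\mu_{\lambda_1}$. Every active path of $D'$ is active in $D$, so $Y\le X$.

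Put $Z(s)=0$ if the last arrow of $D$ into $s$ before time 0 failed, and $Z(s)=1$ otherwise. (At an isolated site, where $Y(s)=0$, toss a new coin.) Given $D$, different sites use different coins. Hence $Z\sim\pi_{1-\varepsilon}$, independently of $X$.

If the last arrow into $s$ failed, then $D'$ has a death mark at $s$ after which no arrow enters $s$ before time 0, and so $Y(s)=0$. Therefore $Y\le XZ$. $\square$

## 5. From $\varepsilon$-movability to dynamics

An event is *dynamically stable* for a stationary process if almost surely it occurs at all times. The next lemma is the short-interval argument of [8], as adapted in [4, Lemma 5.1].

**LEMMA 5.1.** *Consider a stationary spin system with marginal $\mu$, and let $0<\varepsilon<1$. An increasing event $\mathcal A$ with $\mu^{(-,\varepsilon)}(\mathcal A)=1$ is dynamically stable. So is a decreasing event $\mathcal A$ with $\mu^{(+,\varepsilon)}(\mathcal A)=1$.*

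**PROOF.** Let $(X_t)$ be the process and define $\tau>0$ by $e^{-M\tau}=1-\varepsilon$. Let $Z(s)$ indicate that the clock at $s$ does not ring during $[0,\tau]$. Then $Z\sim\pi_{1-\varepsilon}$ is independent of $X_0$, and

$$X_0Z\le X_t\le\max(X_0,1-Z)\qquad\text{for all }t\in[0,\tau].$$

In either case, $\mathcal A$ almost surely occurs throughout $[0,\tau]$. By stationarity, the same holds on each of the countably many intervals $[k\tau,(k+1)\tau]$. $\square$

## 6. Proofs of Theorems 1.1 and 1.4

**PROOF OF THEOREM 1.1.** Corollary 3.2 and Lemma 5.1 show that an event $\mathcal A$ is dynamically stable for $\Psi^{+,\beta,h}$ if $\mu^{+,\beta,h'}(\mathcal A)=1$ and either

- $\mathcal A$ is increasing and $h'<h$, or
- $\mathcal A$ is decreasing and $h'>h$.

For (i), take $\mathcal A=\mathcal C^+$; a suitable $h'<h$ exists by the definition of $h_c$. For (iii), take $\mathcal A=\mathcal C^-$; a suitable $h'>h$ exists by the definition of $h_c'$. For (ii), take $\mathcal A=(\mathcal C^+)^c$ and $h'\in(h,h_c)$. For (iv), take $\mathcal A=(\mathcal C^-)^c$ and $h'\in(h_c',h)$. In these last two cases $\mu^{+,\beta,h'}(\mathcal A)>0$, so it equals 1 by (I3). $\square$

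**PROOF OF THEOREM 1.4.** Choose $\lambda'<\lambda$ with $\mu_{\lambda'}(\mathcal C^+)=1$. Theorem 1.5 gives $\mu_\lambda^{(-,\varepsilon)}(\mathcal C^+)=1$ for some $\varepsilon>0$, and Lemma 5.1 applies. $\square$

**REMARK.** The generalization of Theorem 1.1 in [4, Theorem 7.1] follows in the same way. There one has ordered finite-volume measures with increasing resampling rules satisfying $f_s-g_s\ge A>0$, uniformly in the volume. For $\xi\le\eta$,

$$g_s(\xi)\le g_s(\eta)\le f_s(\eta)-A\le(1-A)f_s(\eta),$$

and likewise with 0 and 1 interchanged. Lemma 3.1 gives both kinds of movability with $\varepsilon=A$, and these pass to the weak limit.

## 7. Proof of Theorem 1.2

Put $p=1-e^{-2\beta}$, choose $p'$ with $1-e^{-2\beta_c(d)}<p'<p$, and set $\varepsilon=1-p'/p$. The rule in (R1) is increasing in the configuration, and

$$p'=(1-\varepsilon)p,\qquad\frac{p'}{2-p'}\le(1-\varepsilon)\frac p{2-p}.$$

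So Lemma 3.1, with edges in place of sites, gives $\nu_n^{p'}\preceq(\nu_n^p)^{(-,\varepsilon)}$. Letting $n\to\infty$,

$$\nu^{p'}\preceq(\nu^p)^{(-,\varepsilon)}.\tag{3}$$

To pass from thinning edges to thinning sites, [4] uses the domination theorem of [13]. A standard device for comparing site and bond percolation is enough.

Take $(\omega,X)$ as in (R2). Independently, give each site $2d$ coins, one for each incident edge, each failing with probability $r=1-\sqrt{1-\varepsilon}$. Let $W(e)$ indicate that both coins attached to the edge $e$ succeed. Let $Z(s)$ indicate that at least one coin at $s$ succeeds. Then $W\sim\pi_{1-\varepsilon}$ and $Z\sim\pi_{1-r^{2d}}$, and $W(e)=1$ implies $Z=1$ at both ends of $e$.

By (3) and (R3), $\omega W$ almost surely has an infinite cluster $K$. On $K$ we have $X=1$ by (R2), and $Z=1$ by construction. Hence $XZ\in\mathcal C^+$ almost surely.

If $d=2$, then (3) and (R3) also show that almost surely every finite set is surrounded by an open circuit of $\omega W$. A circuit surrounding a site of $K$ meets $K$, and so lies in $K$. Thus every finite set is surrounded by a circuit on which $XZ=1$, and $XZ\notin\mathcal C^-$ almost surely.

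Since $XZ\sim(\mu^{+,\beta})^{(-,r^{2d})}$, Lemma 5.1 applies to the increasing event $\mathcal C^+$ and, when $d=2$, to the increasing event $(\mathcal C^-)^c$. $\square$

**REMARK.** The proof for $\mathcal C^+$ works on any connected graph of bounded degree, with $\Delta$ coins at each site. See [7] for the random cluster model in that setting.

## 8. Proof of Theorem 1.3

As in [4] we use the Peierls argument, but we apply it to the thinned measure. By Lemma 5.1 it suffices to find $\varepsilon>0$ with $(\mu^{+,\beta})^{(-,\varepsilon)}(\mathcal C^-)=0$. Choose $\beta'\in(\beta_p(d),\beta)$ and then $\varepsilon\in(0,1)$ with

$$1+\varepsilon e^{8d\beta}\le e^{2(\beta-\beta')}.$$

Let $X\sim\mu_{\Lambda_n}^{+,\beta}$. Independently, let $Z$ have law $\pi_{1-\varepsilon}$ on $\Lambda_n$ and equal 1 elsewhere. For $V\in\mathcal V$ with $V\subset\Lambda_n$, let $B_V$ be the event that $XZ$ is 0 at the inner end and 1 at the outer end of every edge of $\partial V$. Put $l=|\partial V|$, and let $N$ be the number of inner ends at which $Z=0$.

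On $B_V$, at most $2dN$ edges of $\partial V$ join equal values of $X$. Reversing $X$ on $V$ is a bijection, and on $B_V$ it multiplies the Ising weight by at least $e^{2\beta l-8d\beta N}$. Hence $\mathbb P(B_V\mid Z)\le e^{-2\beta l+8d\beta N}$. There are at most $l$ inner ends, so

$$\mathbb P(B_V)\le e^{-2\beta l}(1+\varepsilon e^{8d\beta})^l\le e^{-2\beta'l}.$$

Suppose that a path of 0's of $XZ$ joins the origin to the complement of $\Lambda_L$. The cluster of 0's at the origin lies in $\Lambda_n$. Filling its holes gives a set $V\in\mathcal V$ with $V\subset\Lambda_n$ and $V\not\subset\Lambda_L$ for which $B_V$ occurs. The probability of such a path is therefore at most

$$\sum_{V\in\mathcal V:\ V\not\subset\Lambda_L}e^{-2\beta'|\partial V|}.$$

The existence of the path is a local event, so letting $n\to\infty$ gives the same bound under $(\mu^{+,\beta})^{(-,\varepsilon)}$. By (1), the bound tends to 0 as $L\to\infty$. Thus the origin almost surely lies in no infinite cluster of 0's, and by translation invariance neither does any other site. $\square$

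## References

[1] Beffara, V. and Duminil-Copin, H. (2012). The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. *Probab. Theory Related Fields* **153** 511–542.

[2] Berger, N., Johansson, A. and Öberg, A. (2025). Equality of the critical inverse temperatures for the one- and two-sided Dyson models. arXiv:2512.17451.

[3] Broman, E. I., Häggström, O. and Steif, J. E. (2006). Refinements of stochastic domination. *Probab. Theory Related Fields* **136** 587–603.

[4] Broman, E. I. and Steif, J. E. (2006). Dynamical stability of percolation for some interacting particle systems and $\varepsilon$-movability. *Ann. Probab.* **34** 539–576.

[5] Georgii, H.-O., Häggström, O. and Maes, C. (2001). The random geometry of equilibrium phases. In *Phase Transitions and Critical Phenomena* **18** 1–142. Academic Press.

[6] Grimmett, G. (2006). *The Random-Cluster Model.* Springer.

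[7] Häggström, O., Jonasson, J. and Lyons, R. (2002). Coupling and Bernoullicity in random-cluster and Potts models. *Bernoulli* **8** 275–294.

[8] Häggström, O., Peres, Y. and Steif, J. E. (1997). Dynamical percolation. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 497–528.

[9] Holley, R. (1974). Remarks on the FKG inequalities. *Comm. Math. Phys.* **36** 227–231.

[10] Hueter, I. (2001). Anisotropic contact process on homogeneous trees. arXiv:math/0109047.

[11] Liggett, T. M. (1985). *Interacting Particle Systems.* Springer.

[12] Liggett, T. M. (1999). *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.* Springer.

[13] Liggett, T. M., Schonmann, R. H. and Stacey, A. M. (1997). Domination by product measures. *Ann. Probab.* **25** 71–95.

[14] Severo, F. (2023). Slab percolation for the Ising model revisited. arXiv:2312.06831.
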